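\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.2}

\begin{document}
\title{Lattices whose theta series is an Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a positive definite integral lattice whose theta series is an Eisenstein series has rank at most $16$, which is best possible, and that up to scaling there are only finitely many such lattices of rank at least $3$. No assumption is made on the level or on the parity of the rank.
\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be a positive definite even lattice of rank $n\geq 3$ with quadratic form $Q(x)=(x,x)/2$, and write $e(z)=\exp(2\pi iz)$. The theta series
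\[
\theta_L(\tau)=\sum_{x\in L}e(Q(x)\tau)
\]
is a modular form of weight $n/2$. Siegel \cite{Siegel} showed that its weighted average over the genus of $L$ is an Eisenstein series
\[
E_L(\tau)=1+\sum_{m\geq 1}r(m)e(m\tau),
\]
that $\theta_L-E_L$ is a cusp form, and that $r(m)$ is a product of local densities. We say that $\theta_L$ is an Eisenstein series if $\theta_L=E_L$. The representation numbers of $Q$ are then given by an exact formula, like those of Jacobi for sums of four, six and eight squares. This paper is about the question of which quadratic forms have such a formula.

For the sum of $n$ squares the question was answered by Rankin \cite{Rankin}, who showed that the cusp form is nonzero for all $n>8$. An obvious sufficient condition for $\theta_L=E_L$ is that $L$ has class number one. Up to scaling only finitely many lattices have this property (see \cite{Magnus} and \cite{WatsonClass}), Watson \cite{WatsonClass} proved that their rank is at most $10$, and Lorch and Kirschmer \cite{LK} listed them. The condition is not necessary. For example, $E_8\oplus E_8$ has class number two, but its theta series is an Eisenstein series because there are no cusp forms of weight $8$ and level $1$. On the other hand, $\theta_L=E_L$ implies that $L$ is regular, i.e.\ represents every integer that it represents locally. This proves finiteness for $n=3$ (see \cite{WatsonReg} and \cite{JKS}), but there are infinitely many regular forms in every higher rank.

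Our first result covers all ranks and levels at once.

\begin{theorem}\label{thm1}
Up to scaling and isometry, only finitely many positive definite integral lattices of rank at least $3$ have a theta series that is an Eisenstein series.
\end{theorem}

The proof is effective. It uses, as Rankin did, that the coefficients of $E_L$ are often not possible values of representation numbers. If $\theta_L=E_L$, then all $r(m)$ with $m\geq 1$ are even integers. By choosing $m$ according to the Jordan decompositions of $L$ we find a coefficient with $0<r(m)<2$ whenever the rank exceeds $35$ or the determinant is large. In fixed rank the same estimate gives finiteness if $\theta_L-E_L$ is only assumed to be a sum of boundedly many Hecke eigenforms (Proposition \ref{prop:eigen}).

In the ranks $17\leq n\leq 35$ the size of the coefficients is not a sufficient obstruction, but their denominators are. This gives the counterpart of Watson's bound.

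\begin{theorem}\label{thm2}
If the theta series of a positive definite integral lattice is an Eisenstein series, then its rank is at most $16$. More precisely, in every genus of rank $n\geq 17$ one of the averages $r(m)$, $m\geq1$, is not an even integer.
\end{theorem}

The lattice $E_8\oplus E_8$ shows that the bound is attained. For the proof we form integral linear combinations of the $r(m)$ from which almost all dependence on $L$ drops out. What is left is a quotient of values of Dirichlet $L$-functions at negative integers, and its integrality is obstructed by irregular primes. Forms of square determinant in the ranks $20$ and $28$ escape this argument, because $\zeta(-9)$ and $\zeta(-13)$ have numerator $\pm 1$. They are excluded by a congruence between local Gauss sums. We do not enumerate the lattices of Theorem \ref{thm1}.

Section 2 collects the facts on local densities that we need. Theorem \ref{thm1} is proved in Section 3. Sections 4 and 5 prove Theorem \ref{thm2} for even and odd rank, respectively.

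\section{Lattices and local densities}
From now on $n\geq 4$ and $k=n/2$. After scaling we may assume that $L$ is even and primitive, which means that the values of $Q$ have greatest common divisor $1$. Let $d$ be the determinant of a Gram matrix of $L$ and $d_p$ its $p$-part. For a prime $p$ we choose a Jordan decomposition
\[
L\otimes\Z_p=L_0\oplus L_1(p)\oplus L_2(p^2)\oplus\cdots
\]
with $L_i$ unimodular of rank $n_i$, so that $\ord_p d=\sum_i in_i$. If $p$ is odd, then $n_0\geq 1$. If $p=2$, then $L_0$ is even, so $n_0$ is even, and if $n_0=0$, then $L_1$ is odd and hence diagonalizable.

For $m\neq 0$ the local density is
\[
\alpha_p(m)=\lim_{j\to\infty}p^{j(1-n)}\,\#\{x\in L/p^jL : Q(x)\equiv m \bmod p^j\}.
\]
It does not change when $m$ is multiplied by the square of a $p$-adic unit.

\begin{theorem}[Siegel \cite{Siegel}]
For $m\geq 1$ we have
\begin{equation}\label{eqn:siegel}
r(m)=c_n\frac{m^{k-1}}{\sqrt d}\prod_p\alpha_p(m),\qquad c_n=\frac{(2\pi)^k}{\Gamma(k)}.
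\end{equation}
This number is positive if and only if $Q$ represents $m$ over $\Z_p$ for all $p$.
\end{theorem}

If $n$ is even, we let $\chi$ be the primitive quadratic character of $\Q(\sqrt{(-1)^kd})$, which may be trivial. Then (see \cite{Siegel})
\begin{equation}\label{eqn:good}
\alpha_p(m)=(1-\chi(p)p^{-k})\sum_{i=0}^{\ord_p m}\chi(p)^ip^{i(1-k)}\qquad\text{for } p\nmid 2d.
\end{equation}

At the remaining primes we use Gauss sums. We regard $e$ as a character of $\Q_p/\Z_p\subset\Q/\Z$, give $L\otimes \Z_p$ volume $1$ and put
\[
g(x)=\int_{L\otimes\Z_p}e(xQ(y))\,dy,\qquad T_j(m)=\sum_{a\in(\Z/p^j\Z)^*}g(a/p^j)e(-am/p^j).
\]
In particular $T_0(m)=1$.

\begin{lemma}\label{lem:gauss}
We have $\alpha_p(m)=\sum_{j\geq 0}T_j(m)$ and
\[
|T_j(m)|\leq \varphi(p^j)\prod_{i<j}p^{-(j-i)n_i/2}.
\]
Moreover, $T_j(m)=0$ for $j>\ord_p m+c$, where $c=1$ if $p$ is odd and $c=3$ if $p=2$.
\end{lemma}
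\begin{proof}
The first claim is the orthogonality of characters. Expanding $|g(a/p^j)|^2$ shows that it is at most the proportion of those $y\in L/p^jL$ with $(y,L)\subset p^j\Z$. This proportion is $\prod_{i<j}p^{-(j-i)n_i}$, which gives the second claim. The elements of $1+p^c\Z_p$ are squares, so $g(a/p^j)$ only depends on $a$ modulo $p^c$. If $j>\ord_pm+c$, then the sum of $e(-am/p^j)$ over each such class vanishes.
\end{proof}

\begin{proposition}[Weil \cite{Weil}]\label{prop:weil}
If $|x|_p$ is sufficiently large, then
\[
g(x)=\sqrt{d_p}\,|x|_p^{-k}\gamma_p(xQ),
\]
where the Weil index $\gamma_p$ is a character of the Witt group of $\Q_p$. If two forms $Q$ and $Q'$ over $\Q_p$ have the same rank and the same determinant modulo squares, then $\gamma_p(xQ)=\pm\gamma_p(xQ')$ with a sign that is independent of $x$. If $4\mid n$, then $\prod_p\gamma_p(Q)=(-1)^{n/4}$, and the factors with $p\nmid 2d$ are equal to $1$.
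\end{proposition}

We also need the functional equation in the form
\begin{equation}\label{eqn:fe}
|L(1-s,\psi)|=2(2\pi)^{-s}\Gamma(s)f^{s-1/2}L(s,\psi),
\end{equation}
where $s\geq 2$ is an integer and $\psi$ is a real primitive character of conductor $f$ with $\psi(-1)=(-1)^s$. Finally, $U_p$ denotes the operator that sends a function $m\mapsto a(m)$ to $m\mapsto a(pm)$.

\section{Small coefficients}
We first show that a condition on $m$ modulo $p$ is only needed when $d$ is divisible by a high power of $p$.

\begin{lemma}\label{lem:local}
For every prime $p$ there is a residue class modulo $p^{a_p}$ such that each nonzero $m$ in this class is represented over $\Z_p$ and satisfies $\alpha_p(m)\leq A_p$. The numbers $a_p$ and $A_p$ are given in the following table.
\[
\begin{array}{l|l|c|c|c}
p & \text{Jordan decomposition} & a_p & A_p & \ord_p d\geq\\ \hline
\text{odd} & n_0\geq 3 & 0 & (1-p^{1-n_0/2})^{-1} & n-n_0\\
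& n_0=2,\ n_1\geq 2 & 0 & 2 & n-2\\
& n_0=2,\ n_1\leq 1 & 1 & 2 & 2n-5\\
& n_0=1 & 1 & 2 & n-1\\ \hline
2 & n_0\geq 4 & 0 & 2 & 0\\
& n_0=2,\ n_1=n-2 & 1 & 2 & n-2\\
& n_0=2,\ n_1<n-2 & 1 & 5/2 & n-1\\
& n_0=0,\ n_1\geq 4 & 1 & 4 & n\\
& n_0=0,\ n_1=3 & 2 & 5/2 & 2n-3\\
& n_0=0,\ n_1=2 & 2 & 4 & 2n-2\\
& n_0=0,\ n_1=1,\ n_2\geq 3 & 2 & 4 & 2n-1\\
& n_0=0,\ n_1=1,\ n_2\leq 2 & 3 & 4 & 3n-4
\end{array}
\]
If $p$ is odd and $n_0=1$, then there are $(p-1)/2$ choices for the class.
\end{lemma}
\begin{proof}
The last column follows from $\ord_pd=\sum in_i$. Whenever $a_p>0$, the class will consist of units.

Let $p$ be odd. A unimodular form of rank at least $3$ contains a hyperbolic plane and so represents everything, and one of rank $2$ represents all units. This gives the claim on representations in the first three rows. The bounds follow from Lemma \ref{lem:gauss}. For instance, in the second row
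\[
\alpha_p(m)\leq 1+\sum_{j\geq1}\varphi(p^j)p^{1-2j}=2,
\]
and in the third row $\alpha_p(m)=1+T_1(m)\leq 2$. In the fourth row $Q\equiv ux_1^2\bmod p$ with a unit $u$, and $\alpha_p(m)=2$ for all units $m$ in the square class of $u$.

Let $p=2$. If $n_0\geq 4$, then $L_0$ contains a hyperbolic plane, and if $n_0=2$, then $L_0$ represents all odd numbers. In both cases the bounds follow from Lemma \ref{lem:gauss}.

If $n_0=0$, then the restriction of $Q$ to $L_1(2)$ is $\sum_i u_ix_i^2$ with odd $u_i$. An odd number is represented as soon as it is represented modulo $8$, and a variable that is not yet used can be set equal to $2$ to add $4$ modulo $8$. Hence the class of $u_1$ modulo $8$ is always represented, and its class modulo $4$ is represented if $n_1\geq 2$. The latter also holds if $n_2\geq 3$. Indeed, $L_2$ then contains a vector $x$ with $(x,x)\equiv 2\bmod 4$, on which $Q\equiv 4\bmod 8$. If $n_1\geq 4$, then both odd classes modulo $4$ occur among $u_1,u_2,u_3$ and $u_1+u_2+u_3$, so all odd numbers are represented.

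It remains to bound $\alpha_2(m)$ for $n_0=0$ and odd $m$. Since $Q$ is a nonzero linear form modulo $2$, we have $T_1=0$ and $\alpha_2(m)=1+T_2(m)+T_3(m)$. The sum of these nonnegative numbers over the four odd classes modulo $8$ is $4$, so $\alpha_2(m)\leq 4$. For $n_1=3$ Lemma \ref{lem:gauss} gives $\alpha_2(m)\leq 1+2^{-1/2}+2^{-1}<5/2$.
\end{proof}

Put $\beta_p=p^{a_p(k-1)}A_p/\sqrt{d_p}$ and $M=\prod_pp^{a_p}$. The table shows that $\beta_2\leq 2$ and $M\leq 8d$. Let $m\leq M$ be a positive integer that lies in all the classes from Lemma \ref{lem:local}. Then \eqref{eqn:siegel} gives
\begin{equation}\label{eqn:small}
0<r(m)\leq c_n\left(\frac mM\right)^{k-1}\prod_{p\mid 2d}\beta_p\prod_{p\nmid 2d}\alpha_p(m).
\end{equation}

\begin{proposition}\label{prop:det}
There is an effective constant $C_n$, depending only on $n$, such that $0<r(m)\leq C_nd^{-1/(2n)}$ for some $m\geq 1$.
\end{proposition}
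\begin{proof}
If $p$ is odd and $a_p=1$, then $d_p\geq p^{n-1}$. Therefore $\beta_p\leq 3d_p^{-1/(2n-2)}$ for all odd $p\mid d$. Also $\beta_2\leq 4\cdot 8^{k-1}d_2^{-1/2}$. The last product in \eqref{eqn:small} is at most $\zeta(k-1)$ if $n\geq 5$, and at most $\zeta(2)m/\varphi(m)$ if $n=4$, by \eqref{eqn:good}. The claim follows because $3^{\omega(d)}$ and $m/\varphi(m)$ are $O_\varepsilon(d^\varepsilon)$ for all $\varepsilon>0$, where $\omega(d)$ is the number of primes dividing $d$.
\end{proof}

We say that $L$ has \emph{even averages} if $r(m)\in 2\Z$ for all $m\geq 1$. This holds if $\theta_L=E_L$.

\begin{proposition}\label{prop:primes}
Suppose that $n\geq 17$ and that $L$ has even averages. Then $n\leq 35$. If $\Sigma$ is a set of at most two prime divisors of $d$, each at least $5$, then
\[
\prod_{p\in \Sigma}p\leq 1.34\,c_n^2.
\]
\end{proposition}
\begin{proof}
Let $p$ be odd. Since $n\geq 17$, the table gives
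\begin{align*}
\alpha_p(m)&\leq (1-p^{-7})^{-1} &&\text{if } p\nmid d,\\
\beta_p&\leq p^{-1/2}(1-p^{-7})^{-1} &&\text{if } p\mid d \text{ and } n_0\geq 2,\\
\beta_p&\leq 2p^{-1/2} &&\text{if } n_0=1.
\end{align*}
The product of $(1-p^{-7})^{-1}$ over all odd primes is less than $1.001$, and $2p^{-1/2}>1$ only for $p=3$.

Suppose that some $p\in \Sigma$ has $n_0=1$. The conditions at the other primes define a progression modulo $M/p$. Its first $(p+3)/2$ positive terms are distinct modulo $p$, so one of them lies in one of the $(p-1)/2$ admissible classes. We can therefore take $m/M\leq (p+3)/(2p)\leq 4/5$. Then $(m/M)^{k-1}<1/4$, which cancels the factors $2$ at the primes of $\Sigma$. In all cases \eqref{eqn:small} now yields
\[
2\leq r(m)\leq c_n\cdot 2\cdot\frac{2}{\sqrt3}\cdot 1.001\prod_{p\in \Sigma}p^{-1/2}.
\]
This implies the stated inequality. For empty $\Sigma$ it says that $c_n>0.86$. Since $c_{36}<0.66$, $c_{37}<0.4$ and $c_{n+2}=4\pi c_n/n$, we obtain $n\leq 35$.
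\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
A ternary lattice with $\theta_L=E_L$ is regular, and up to scaling there are only finitely many regular ternary lattices (see \cite{WatsonReg}). Let $n\geq 4$ and let $L$ be primitive. The rank is bounded by Proposition \ref{prop:primes}, and in each rank the determinant is bounded by Proposition \ref{prop:det}. Only finitely many classes have a given rank and determinant.
\end{proof}

In the next statement an eigenform is an eigenvector of the Hecke operators at all primes that do not divide $2d$.

\begin{proposition}\label{prop:eigen}
Let $n\geq 4$ and $h\geq 0$. There are only finitely many primitive $L$ of rank $n$ for which $\theta_L-E_L$ is a sum of at most $h$ cuspidal eigenforms.
\end{proposition}
\begin{proof}
Choose a prime $q\geq 7$ with $q\nmid d$ and $q=O(\log 2d)$. Let $T$ be the Hecke operator $T(q)^2$ if $n$ is even and $T(q^2)$ if $n$ is odd. It preserves the forms with integral coefficients. The series $E_L$ is an eigenvector of $T$ with eigenvalue $\mu=(\chi(q)+q^{k-1})^2$ or $\mu=1+q^{n-2}$, respectively. This follows from \eqref{eqn:siegel} together with \eqref{eqn:good}, or with the recursion \eqref{eqn:rec} below. By the results of Deligne \cite{Deligne} and Shimura \cite{Shimura}, the eigenvalues of $T$ on cusp forms have absolute value at most $4q^{k-1}$ for even $n$ and $2q^{k-1}$ for odd $n$. These bounds are smaller than $\mu$.

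Let $P$ be the minimal polynomial of $T$ on the vector $\theta_L-E_L$. It is monic with integral coefficients and has degree at most $h$, so $0<|P(\mu)|\leq(2\mu)^h$. As $P(\mu)E_L=P(T)\theta_L$ has integral coefficients, Proposition \ref{prop:det} gives $d^{1/(2n)}\leq C_n(2\mu)^h$. The right hand side is bounded by a power of $\log 2d$, so $d$ is bounded.
\end{proof}

\section{Lattices of even rank}
In this section $n\geq 18$ is even and $L$ has even averages. Then $9\leq k\leq 17$ by Proposition \ref{prop:primes}. Let $f$ be the conductor of $\chi$ and write $\chi=\chi_1\cdots\chi_s$ with nontrivial characters whose conductors are powers of distinct primes. Note that $\chi(-1)=(-1)^k$. We put
\[
W_k=8(k-1)\prod_{\substack{\ell\text{ odd prime}\\ \ell-1\mid k-1}}\ell.
\]

\begin{proposition}\label{prop:even}
There is a positive divisor $w$ of $fW_k$, without prime factors larger than $2k-1$, such that $2^sw/L(1-k,\chi)$ is an integer.
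\end{proposition}
\begin{proof}
Let $N$ be the level of $L$. Then $E_L$ is an Eisenstein series of weight $k$ and character $\chi$ for $\Gamma_0(N)$. We expand it in the standard basis of such series (see \cite{DS}, Theorem 4.5.2). This gives
\[
r(m)=\sum_{\psi,\phi}\sum_{t\mid (N,m)}c_{\psi,t}\,\sigma_{\psi,\phi}(m/t),\qquad
\sigma_{\psi,\phi}(m)=\sum_{a\mid m}\psi(m/a)\phi(a)a^{k-1},
\]
where $\psi$ and $\phi$ are primitive characters whose product is induced by $\chi$. Only $\psi=1$ contributes to the constant term, and since this term is $1$, we have
\begin{equation}\label{eqn:constant}
\sum_{t\mid N}c_{1,t}=2/L(1-k,\chi).
\end{equation}

Let $m$ be a multiple of $N^2$ all of whose prime factors divide $N$, and write $r_\psi(m)$ for the contribution of $\psi$ to $r(m)$. If the conductors of $\psi$ and $\phi$ have a common factor, then $r_\psi(m)=0$. The remaining $\psi$ are the $2^s$ partial products of $\chi_1,\dots,\chi_s$. For a prime $q\nmid N$ we get
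\[
r(qm)=(1+\chi(q)q^{k-1})\sum_\psi\psi(q)r_\psi(m).
\]
For $\epsilon\in\{\pm1\}^s$ let $w_\epsilon$ be the greatest common divisor of the numbers $1+\chi(q)q^{k-1}$, taken over the primes $q\nmid N$ with $\chi_i(q)=\epsilon_i$ for all $i$. Let $w$ be the least common multiple of the $w_\epsilon$. Then $w\sum_\psi\psi(q)r_\psi(m)\in2\Z$ for each $\epsilon$, and summing over $\epsilon$ shows that $2^swr_1(m)\in 2\Z$.

Now apply $\prod_{p\mid N}(U_p-\chi(p)p^{k-1})$ to $r_1$. Because
\[
\sigma_{1,\chi}(p^{v+1})-\chi(p)p^{k-1}\sigma_{1,\chi}(p^v)=1,
\]
the value of the result at $m$ is the sum in \eqref{eqn:constant}. Hence $2^sw/L(1-k,\chi)\in\Z$.

Suppose that a prime power $\ell^v>1$ divides $w_\epsilon$. By Dirichlet's theorem, $x^{k-1}\equiv 1\bmod \ell^v$ for all $x$ in a subgroup of $\Z_\ell^*$ that has index $1$ if $\ell\nmid f$ and index $2$ if $\ell\mid f$. For odd $\ell$ it follows that $\ell^{v-1}(\ell-1)$ divides $k-1$ in the first case and $2(k-1)$ in the second. For $\ell=2$ we take $x=9$ and obtain $2^v\mid 8(k-1)$. This proves the claims on $w$.
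\end{proof}

\begin{proposition}\label{prop:reduction}
The character $\chi$ is trivial, and $k$ is $10$ or $14$.
\end{proposition}
\begin{proof}
We have $2^s\leq f^{2/3}$ and $L(k,\chi)>0.99$. So Proposition \ref{prop:even} and \eqref{eqn:fe} imply that
\[
f^{k-13/6}\leq 0.51\,c_nW_k.
\]
The numbers on the right hand side are as follows.
\[
\begin{array}{c|ccccccccc}
k&9&10&11&12&13&14&15&16&17\\ \hline
W_k&960&72&2640&88&131040&104&336&120&32640\\
c_n<&379&265&167&95&50&25&11&5&2
\end{array}
\]
For even $k$ we have $f=1$ or $f\geq 5$, and the inequality forces $f=1$. For odd $k$ we have $f\in\{3,4\}$ or $f\geq 7$, and it forces $f\in\{3,4\}$ and $k\leq 13$. Apart from the two cases in the statement, this leaves the following values of $|L(1-k,\chi)|$.
\[
\begin{array}{c|ccc}
&k=9&k=11&k=13\\ \hline
f=3&2\cdot809/27&2\cdot1847/3&2\cdot7\cdot13^2\cdot47/3\\
f=4&5\cdot277/2&19\cdot2659/2&5\cdot13\cdot43\cdot967/2
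\end{array}
\qquad
\begin{array}{c|cc}
&k=12&k=16\\ \hline
f=1&691/32760&3617/8160
\end{array}
\]
Each numerator has a prime factor larger than $2k-1$, contradicting Proposition \ref{prop:even}.
\end{proof}

\begin{proposition}\label{prop:evenfinal}
No lattice of even rank $n\geq 18$ has even averages.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:reduction} we may assume that $d$ is a square and that $k=10$ or $k=14$. The number $A=c_n/\zeta(k)$ is then $264$ or $24$, respectively. Let $S$ be the set of primes dividing $2d$. Comparing $Q$ with a sum of hyperbolic planes in Proposition \ref{prop:weil}, we see that $\gamma_p(xQ)$ is a sign $\gamma_p$ that does not depend on $x$. Since $n/4$ is odd, there is a prime $p_0\in S$ with $\gamma_{p_0}=-1$.

We choose a prime $\ell$ such that
\begin{equation}\label{eqn:ell}
p_0 \text{ has order } k/2 \text{ modulo }\ell\quad\text{and}\quad \ord_\ell(p_0^k-1)>\ord_\ell A.
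\end{equation}
To see that this is possible, let $\Phi=(p_0^{k/2}-1)/(p_0-1)$. The prime $k/2$ divides $\Phi$ at most once, and all other prime factors of $\Phi$ satisfy the first condition. For $k=14$ any one of them will do. For $k=10$ we use that $\Phi=31$ or $\Phi\geq 121$, so that $\Phi\nmid 55$.

If $q\notin S$ is prime and $m=q\prod_{p\in S}p^{v_p}$, then \eqref{eqn:siegel} and \eqref{eqn:good} give
\[
r(m)=A(1+q^{k-1})\prod_{p\in S}\frac{p^{v_p(k-1)}\alpha_p(m)}{\sqrt{d_p}\,(1-p^{-k})}.
\]
The map $x\mapsto x^{k-1}$ is not constant on either square class modulo $\ell$, because $k/2$ divides $(\ell-1)/2$ and is prime to $k-1$. We can therefore prescribe the square class of $q$ in $\Z_p^*$ for all $p\in S$ and still have $\ell\nmid 1+q^{k-1}$. The number of such prescriptions is a power of $2$. Averaging over them shows that
\begin{equation}\label{eqn:average}
A\prod_{p\in S}\frac{p^{v_p(k-1)}\bar\alpha_p(v_p)}{\sqrt{d_p}\,(1-p^{-k})}
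\end{equation}
is $\ell$-integral, where $\bar\alpha_p(v)$ is the mean of $\alpha_p$ over $p^v\Z_p^*$. We put $\bar\alpha_p(-1)=0$.

Let $g_j=T_j(0)/\varphi(p^j)$ and $h_{p,j}=p^{kj}g_j/\sqrt{d_p}$. Lemma \ref{lem:gauss} gives $\bar\alpha_p(v)=\sum_{j\leq v}\varphi(p^j)g_j-p^vg_{v+1}$, and hence
\[
\bar\alpha_p(v)-\bar\alpha_p(v-1)=p^v(g_v-g_{v+1})\qquad\text{for } v\geq 0.
\]
Taking integral linear combinations of the numbers \eqref{eqn:average}, we find that
\[
A\prod_{p\in S}\frac{p^kh_{p,v_p}-h_{p,v_p+1}}{p^k-1}
\]
is $\ell$-integral for all $v_p\geq 0$. By Proposition \ref{prop:weil} we have $h_{p,v}=\gamma_p$ for large $v$. So we can arrange that the factors with $p\neq p_0$ are $\pm 1$.

The numbers $h_{p_0,v}$ are $\ell$-integral, since $T_j(0)\in\Z[1/p_0]$ and $\ell\nmid p_0(p_0-1)$. It now follows from \eqref{eqn:ell} that $h_{p_0,v}\equiv h_{p_0,v+1}\bmod\ell$ for all $v\geq0$. Consequently
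\[
1/\sqrt{d_{p_0}}=h_{p_0,0}\equiv\gamma_{p_0}=-1\bmod \ell.
\]
This is impossible, as the left hand side is a power of $p_0$ and $p_0$ has odd order modulo $\ell$.
\end{proof}

\section{Lattices of odd rank}
Let $n=2\lambda+1$. For a fundamental discriminant $D$, where we allow $D=1$, we denote the corresponding character by $\chi_D$. The quotients $L(1-\lambda,\chi_D)/\zeta(1-2\lambda)$ are coefficients of the normalized Eisenstein series of Cohen \cite{Cohen}. Up to Euler factors they can be recovered from $E_L$ for any $L$.

\begin{proposition}\label{prop:odd}
If $(-1)^\lambda D>0$, then
\[
\frac{L(1-\lambda,\chi_D)}{\zeta(1-2\lambda)}\prod_{p\mid 2d}\left(1-\chi_D(p)p^{\lambda-1}\right)
\]
is an integral linear combination of the numbers $r(m)$, $m\geq 1$.
\end{proposition}
\begin{proof}
Let $S$ be the set of primes dividing $2dD$ and let $h$ be a sufficiently high power of their product. Put $u=(-1)^\lambda 2d$ and $m=uDh^2$. By \eqref{eqn:siegel}, the value of $\prod_{p\in S}(U_p^2-p^{n-2})r$ at $m$ is
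\begin{equation}\label{eqn:Delta}
\Delta=c_n\prod_{p\in S}\delta_p(Q,m)\prod_{p\notin S}\alpha_p(m),\qquad
\delta_p(Q,m)=p^{n-2}|m|_p^{1-k}\,\frac{\alpha_p(p^2m)-\alpha_p(m)}{\sqrt{d_p}}.
\end{equation}
We compare $Q$ with the form
\[
Q_0=x_0^2+x_1x_2+\dots+x_{n-2}x_{n-1}.
\]
The forms $Q$ and $uQ_0$ have the same determinant modulo squares, so they are equivalent over $\Z_p$ for $p\notin S$.

Let $p\in S$. Since $T_j(p^2m)=T_j(m)$ for $j\leq\ord_pm$, the number $\delta_p(Q,m)$ only involves values $g(x)$ to which Proposition \ref{prop:weil} applies. In these the factor $\sqrt{d_p}$ cancels, and we obtain $\delta_p(Q,m)=\pm\delta_p(uQ_0,m)$. Multiplying both a form and the represented number by $u$ multiplies the density by $|u|_p^{-1}$ and leaves $\delta_p$ unchanged. Therefore
\[
\delta_p(Q,m)=\pm\delta_p(Q_0,Dh^2).
\]

Now let $p$ be any prime and $X=p^{-\lambda}$. Let $N_j(t)$ be the number of square roots of $t$ modulo $p^j$. For the form $Q_0$ we have $T_j(t)=X^j(N_j(t)-N_{j-1}(t))$ if $j\geq1$. So its density at $t$ is $(1-X)Z(t)$, where $Z(t)=\sum_{j\geq0}N_j(t)X^j$. From $N_j(p^2t)=pN_{j-2}(t)$ for $j\geq 2$ we get
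\begin{equation}\label{eqn:rec}
Z(p^2t)=1+X+pX^2Z(t).
\end{equation}
Put $Z_*=(1+X)/(1-\chi_D(p)X)$. Counting square roots of $D$ shows that $Z(D)=Z_*$ for odd $p$ and $Z(D)=1+X+2X^2Z_*$ for $p=2$. With \eqref{eqn:rec} it follows that
\[
Z(p^{2i+2}D)-Z(p^{2i}D)=(pX^2)^{i+1}\left(1-\chi_D(p)p^{\lambda-1}\right)Z_*
\]
for odd $p$, and that the same holds for $p=2$ with the exponent $i+2$ in place of $i+1$. As $pX^2=p^{2-n}$, this gives
\[
\delta_p(Q_0,Dh^2)=|D|_p^{1/2-\lambda}\left(1-\chi_D(p)p^{\lambda-1}\right)\frac{1-p^{-2\lambda}}{1-\chi_D(p)p^{-\lambda}}
\]
for odd $p$. For $p=2$ there is an additional factor $2^{2-n}/\sqrt2=2^{1/2-2\lambda}$. If $p\notin S$, then $\alpha_p(m)=(1-X)Z_*$, which is the fraction in the last formula. Inserting these values into \eqref{eqn:Delta} yields
\[
\Delta=\pm c_n2^{1/2-2\lambda}|D|^{\lambda-1/2}\frac{L(\lambda,\chi_D)}{\zeta(2\lambda)}\prod_{p\in S}\left(1-\chi_D(p)p^{\lambda-1}\right).
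\]
By \eqref{eqn:fe} and the duplication formula for $\Gamma$, the expression in front of the product is $\pm L(1-\lambda,\chi_D)/\zeta(1-2\lambda)$. The primes dividing $D$ contribute $1$ to the product.
\end{proof}

\begin{proposition}\label{prop:oddfinal}
No lattice of odd rank $n\geq 17$ has even averages.
\end{proposition}
\begin{proof}
Suppose that $L$ has even averages. Let $\ell$ be a prime that divides the numerator of $\zeta(1-2\lambda)$ but not that of $L(1-\lambda,\chi_D)$. By Proposition \ref{prop:odd} there is a prime $p\mid 2d$ with
\begin{equation}\label{eqn:block}
p^{\lambda-1}\equiv\chi_D(p)\bmod\ell,\qquad \chi_D(p)=\pm1.
\end{equation}
By Proposition \ref{prop:primes} we have $n\leq 35$. We use the pairs $(D,\ell)$ in the following table. The primes $\ell$ divide the numerator of the Bernoulli number $B_{2\lambda}$ (see \cite{Wagstaff} for the factorizations), and the $L$-values for $D=-4$ are halves of Euler numbers. The number $b_n$ is an upper bound for $1.34\,c_n^2$. So every prime divisor $p\geq 5$ of $d$, and every product of two distinct such primes, is at most $b_n$.
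\[
\begin{array}{c|c|c|c|c|c}
n&\lambda&D&|L(1-\lambda,\chi_D)|&\ell&b_n\\ \hline
17&8&1,\ 5,\ 8,\ 12&1/240,\ 722,\ 24611,\ 515086&3617&253000\\
19&9&-4&1385/2&43867&138000\\
21&10&1&1/132&283,\ 617&61000\\
23&11&-4&50521/2&131,\ 593&22000\\
25&12&1&691/32760&2294797&6500\\
27&13&-4&2702765/2&657931&1700\\
29&14&1&1/12&362903&360\\
31&15&-4&199360981/2&1001259881&67\\
33&16&1&3617/8160&683&11\\
35&17&-4&19391512145/2&151628697551&2
\end{array}
\]
\begin{itemize}
\item Let $n=17$. Since $7\nmid 3616$, a prime satisfying \eqref{eqn:block} for one of the four values of $D$ is congruent to $\chi_D(p)$ modulo $3617$. The product of two such primes exceeds $b_{17}$, so the same prime $p$ occurs for all $D$. The case $D=1$ gives $p=7234i+1$ with $1\leq i\leq 34$. The other cases then give $\chi_5(p)=\chi_8(p)=\chi_{12}(p)=1$, that is, $p\equiv\pm1,\pm49\bmod 120$. This leaves $i=7$ and $i=12$. But $50639=79\cdot641$ and $86809=47\cdot1847$ are not prime.

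\item For $n=19$ we have $p^{16}\equiv 1\bmod 43867$, and hence $p\equiv\pm1\bmod 43867$. The only odd candidates up to $b_{19}$ are $87733=59\cdot1487$ and $87735$, neither of which is prime.

\item For $n=21$ the choice $\ell=617$ gives a prime $p=1234i+1$ with $1\leq i\leq 49$. The choice $\ell=283$ gives a prime $p'$ with $p'^3\equiv 1\bmod 283$, so $p'\equiv 1,44,238\bmod 283$ and in particular $p'>283$. Then $pp'>b_{21}$, so that $p=p'$. This requires $i\equiv 0,264,277\bmod 283$, which is impossible.

\item For $n=23$ the choice $\ell=593$ gives a prime $p$ with $p^4\equiv1\bmod 593$, so $p\equiv\pm1,\pm77\bmod 593$ and $p>1000$. The choice $\ell=131$ gives a prime $p'$ with $p'^{20}\equiv 1\bmod 131$. Hence $p'^{10}\equiv1\bmod 131$, $\chi_{-4}(p')=1$ and
\[
p'\equiv\pm1,\pm42,\pm53,\pm58,\pm61\bmod 131.
\]
Thus $p'\geq 53$ and $pp'>b_{23}$, so again $p=p'$. Now $\chi_{-4}(p)=1$ and \eqref{eqn:block} imply that $p\equiv\pm1\bmod 593$. Therefore $p=2372i+1$ with $1\leq i\leq 9$, or $p=2372i+1185$ with $0\leq i\leq 8$. Modulo $131$ these numbers are $14i+1$ and $14i+6$, and none of them is in the list above.

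\item For $n=25$, $29$ and $33$ the numbers $\lambda-1$ and $\ell-1$ are coprime. So $p\equiv1\bmod\ell$, and $p$ exceeds $b_n$.

\item For $n=27$ we have $\gcd(24,\ell-1)=6$, so $p^6\equiv1\bmod\ell$. Since $p\leq 1700$, one of the odd numbers $p^2\pm p+1$ must equal $\ell$ or $3\ell$. But neither $4\ell-3=2631721$ nor $12\ell-3=7895169$ is a square.

\item For $n=31$ we have $\gcd(28,\ell-1)=4$, so $\ell$ divides $p^4-1$. This is impossible for $p\leq 67$.

\item For $n=35$ we have $p\leq 3$, and $3^{16}+1<\ell$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Scaling only changes the indexing of the numbers $r(m)$, so we may assume that $L$ is even and primitive. Propositions \ref{prop:evenfinal} and \ref{prop:oddfinal} then give the second statement. The first follows from it, because the nonzero vectors of $L$ occur in pairs $\pm x$.
\end{proof}

\end{document}
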